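# The classification of stably rational norm one tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all finite separable field extensions whose norm one torus is stably rational. They are the tensor products, with pairwise coprime degrees, of cyclic extensions and of odd degree extensions whose Galois closure has dihedral group or group $\mathrm{SL}_2(2^f)$. For an arbitrary étale algebra we show that stable rationality is decided by the Sylow normalizers of the Galois group. We also classify products of retract rational norm one tori up to stable birational equivalence. These results prove a conjecture of Hoshi and Yamasaki.

## 1. Introduction

Let $k$ be a field and $K$ a nonzero étale $k$-algebra. Its norm one torus is
$$T_K=\ker\big(N_{K/k}\colon R_{K/k}\mathbb G_m\to\mathbb G_m\big).$$
It is a classical problem to decide when $T_K$ is stably rational over $k$.

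### Previous results

Let $G$ be the Galois group of a finite Galois extension splitting $K$.

* Endo and Miyata [EM] settled the case of Galois field extensions; see also [CTS].
* For non-Galois field extensions, Endo [En] treated nilpotent $G$ and groups with cyclic Sylow subgroups. Hoshi and Yamasaki [HY2] treated dihedral $G$. The natural actions of $S_n$ and $A_n$ are settled by work of Le Bruyn, Cortella–Kunyavskiĭ, Lemire–Lorenz, Endo and Hoshi–Yamasaki; see [HY3, §1].
* The answer is known in degree at most $15$, in degree $2^e$, and in prime degree, except for $G=\mathrm{SL}_2(2^f)$ and Fermat primes $2^f+1\ge17$ [HY1, HHY, HY3]. Hoshi and Yamasaki conjectured the answer for all extensions with $G=\mathrm{SL}_2(2^f)$ [HY3, Conjecture 1.11], and verified it by computer for $f\le3$.
* For étale algebras, Hasegawa, Kanai and Oki [HKO1, HKO2] decided stable rationality when $G$ is nilpotent, dihedral, or has cyclic Sylow subgroups. They decided *retract* rationality for all $G$.
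* Florence, Hoshi and Yamasaki [FHY] showed that stable rationality is preserved by tensor products of algebras of coprime degrees.

Retract rationality of a torus can be tested on Sylow subgroups, but stable rationality cannot. We decide the stable rationality of $T_K$ in general.

### New results

**Theorem A.** *Let $K/k$ be a finite separable field extension. Then $T_K$ is stably rational if and only if $K\cong K_1\otimes_k\dots\otimes_kK_r$, where the degrees $[K_i:k]$ are pairwise coprime and each $K_i/k$ is one of the following:*

1. *a cyclic extension;*
2. *an extension of odd degree $m$ whose Galois closure is dihedral of degree $2m$;*
3. *an extension of odd degree whose Galois closure has group $\mathrm{SL}_2(2^f)$, $f\ge2$.*

Now let $K$ be any étale algebra. Let $X$ be the corresponding finite $G$-set, and write $T_X=T_K$. Let $\Omega$ be the set of elements of $G$ that fix a point of $X$.

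Call a $p$-subgroup $U\le G$ **planar** if there is a homomorphism $\rho\colon U\to O(2)$ such that a subgroup of $U$ fixes a point of $X$ exactly when it fixes a nonzero vector of $\mathbb R^2$. If $U$ fixes a point, we take $\rho$ trivial. There are then two cases.

* *Cyclic type:* $\rho(U)\subset SO(2)$. Equivalently, $\Omega\cap U$ is a subgroup that fixes a point, and $U/(\Omega\cap U)$ is cyclic.
* *Dihedral type:* $p=2$, and $\rho(U)$ has order at least $4$ and contains reflections. In this case $\Omega\cap U$ is not a subgroup.

The criterion of [HKO1, HKO2] can be stated as follows: $T_X$ is retract rational if and only if all Sylow subgroups of $G$ are planar. We give a short new proof in §3.

Suppose this holds, and fix a Sylow $p$-subgroup $P_p$ for each $p$. For odd $p$, the subgroup $Q_p=\Omega\cap P_p$ is normal in $N_G(P_p)$. Call $p$ **obstructed** if $p$ is odd and some element of $N_G(P_p)$ acts on the cyclic group $P_p/Q_p$ neither trivially nor by inversion. Put
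$$\Sigma(X)=\{(p,Q_p): p\text{ is obstructed}\}.$$

**Theorem B.** *$T_X$ is stably rational if and only if all Sylow subgroups of $G$ are planar and no prime is obstructed.*

**Theorem C.** *Let $X_i$ and $Y_j$ be finitely many $G$-sets whose tori are retract rational. Then $\prod T_{X_i}$ and $\prod T_{Y_j}$ are stably birational if and only if the multisets $\bigsqcup\Sigma(X_i)$ and $\bigsqcup\Sigma(Y_j)$ are equal.*

**Corollary D.** *Let $K/k$ be a separable field extension whose Galois closure has group $\mathrm{SL}_2(2^f)$, $f\ge2$. If $[K:k]$ is odd, then $T_K$ is stably rational. Otherwise it is not retract rational.*

This is the Hoshi–Yamasaki conjecture; its supplementary statements on lattices are checked in Remark 7.2. It also completes the classification in prime degree.

Only the "only if" part of Theorem A uses the classification of finite simple groups.

### Method

The starting point is Oki's paper [Ok] on the Hasse norm principle. He computes the group $H^1$ of the flasque class of $T_K$ when $p$ divides $[K:k]$ exactly once and the Sylow $p$-subgroup is normal. He separates the $p$-primary part and restricts to the Sylow subgroup, where the field becomes an étale algebra. He then reads off the answer from the conjugation action on that subgroup.

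We apply this strategy to the flasque class itself. We express that class as the Euler characteristic of a *finite* Mackey functor, so that it acquires $p$-primary parts (§2). We treat groups with a normal $p$-subgroup without fixed points by transfer (§4). We then remove the normality assumption with a subgroup complex, following Quillen [Qu] and Webb [We] (§5). Induction of flasque classes from a Sylow normalizer appears earlier in Beneish's work on generic matrices [Be].

## 2. The flasque class as an Euler characteristic

All $G$-sets are finite and nonempty. Unless stated otherwise, "fixed point" refers to $X$. We write $n_p$ for the $p$-part of an integer $n$.

For $U\le G$, let $d(U)=d_X(U)$ be the greatest common divisor of the sizes of the $U$-orbits on $X$. If $V\le U$, then $d(V)\mid d(U)\mid[U:V]\,d(V)$. Hence $d(U)_p=d(S)$ for a Sylow $p$-subgroup $S$ of $U$. Moreover, $d(S)$ is the least index of a subgroup of $S$ that has a fixed point.

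### Lattices

A $G$-lattice is *invertible* if it is a direct summand of a permutation lattice. Two lattices are *similar* if they become isomorphic after adding a permutation lattice to each.

Let $I_X$ be the kernel of the augmentation $\mathbb Z[X]\to\mathbb Z$. Choose an exact sequence
$$0\to F_X\to E\to I_X\to0 \tag{1}$$
with $E$ a permutation lattice and $H^1(U,F_X)=0$ for all $U\le G$. Its dual is a flasque resolution of the character lattice of $T_X$. We use the following standard facts [CTS], [Vo, §4], [Lo, Ch. 2 and §9.5].

* Such a sequence exists, and $F_X$ is unique up to similarity.
* $T_X$ is retract rational if and only if $F_X$ is invertible. Invertibility can be tested on Sylow subgroups [EM, Lemma 1.4].
* $T_X$ is stably rational if and only if $F_X$ is similar to $0$.
* $\prod T_{X_i}$ and $\prod T_{Y_j}$ are stably birational if and only if $\bigoplus F_{X_i}$ and $\bigoplus F_{Y_j}$ are similar.

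Accordingly, we call the $G$-set $X$ *retract rational* if $F_X$ is invertible, and *stably rational* if $F_X$ is similar to $0$.

**Lemma 2.1.** *Both properties are preserved by restriction to subgroups. If $N\trianglelefteq G$ and all $N$-orbits have the same size, both properties pass to the $G/N$-set $N\backslash X$.*

*Proof.* The first claim is clear. For the second, take $N$-invariants in (1). This preserves exactness, permutation lattices and invertible lattices. Orbit sums give $I_X^N\cong I_{N\backslash X}$. ∎

### A finite Mackey functor

Consider the contravariant additive functors from permutation $G$-lattices to finitely generated abelian groups. These are cohomological Mackey functors [Yo]. Equivalently, they are the finitely generated modules over the noetherian ring $\operatorname{End}_G\big(\bigoplus_{U\le G}\mathbb Z[G/U]\big)$.

Put $h_A=\operatorname{Hom}_G(-,A)$, so that $h_A(\mathbb Z[G/U])=A^U$. By Yoneda's lemma, $A\mapsto h_A$ is an equivalence from invertible lattices to projective functors.

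Let $K_0(G)$ be the Grothendieck group of invertible lattices under direct sum. A functor $M$ with a finite projective resolution $(h_{A_i})_i$ has an Euler characteristic
$$\chi(M)=\sum_i(-1)^i[A_i]\in K_0(G),$$
which is additive in exact sequences. It commutes with restriction to a subgroup $L$, defined by $\operatorname{Res}_LM=M\circ\operatorname{Ind}_L^G$. The same definitions apply over $\mathbb Z_p$, compatibly with extension of scalars.

Let $\overline K_0(G)$ be the quotient of $K_0(G)$ by the span of the permutation lattices. Two invertible lattices have the same class in $\overline K_0(G)$ if and only if they are similar. Indeed, a common invertible summand can be completed to a permutation lattice.

Define
$$M_X=\operatorname{coker}(h_{\mathbb Z[X]}\to h_{\mathbb Z}).$$
This is the quotient of $h_{\mathbb Z}$ with value $\mathbb Z/d(U)$ on $\mathbb Z[G/U]$, so it depends only on the function $d_X$. Sequence (1) gives an exact sequence
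$$0\to h_{F_X}\to h_E\to h_{\mathbb Z[X]}\to h_{\mathbb Z}\to M_X\to0. \tag{2}$$
Applying Schanuel's lemma to (2) and evaluating at $\mathbb Z[G]$ gives the following.

**Lemma 2.2.** *If $d_X=d_Y$, then $F_X$ and $F_Y$ are similar.* ∎

The functor $M_X$ is the direct sum of its $p$-primary parts $M_{X,p}$. The part $M_{X,p}$ is the quotient of $h_{\mathbb Z}$ with values $\mathbb Z/d(U)_p$. It depends only on which subgroups of $P_p$ have a fixed point.

If $X$ is retract rational, then (2) is a projective resolution. The summands $M_{X,p}$ therefore have finite projective resolutions, and
$$[F_X]=-\sum_p\chi(M_{X,p})\quad\text{in }\overline K_0(G). \tag{3}$$

### Two models

Let $D\subset O(2)$ be a finite group of rotations, and put $Y_D=D$. There is an exact sequence
$$0\to\mathbb Z\to\mathbb Z[D]\to\mathbb Z[Y_D]\to\mathbb Z\to0. \tag{4}$$

Next let $D$ have order $2m\ge4$ and be generated by reflections $a,b$. Let $D^+$ be its rotation subgroup, and put $Y_D=D/\langle a\rangle\sqcup D/\langle b\rangle$. The chain complex of the $2m$-gon gives an exact sequence
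$$0\to\mathbb Z(\det)\to\mathbb Z[D]\to I_{Y_D}\to0.$$
Push it out along $\mathbb Z(\det)\hookrightarrow\mathbb Z[D/D^+]$. The new middle term is an extension of $\mathbb Z$ by $\mathbb Z[D]$, which splits because $H^1(D,\mathbb Z[D])=0$. We obtain
$$0\to\mathbb Z[D/D^+]\to\mathbb Z[D]\oplus\mathbb Z\to\mathbb Z[Y_D]\to\mathbb Z\to0. \tag{5}$$

In both cases $Y_D$ is stably rational. Also, a subgroup of $D$ fixes a point of $Y_D$ exactly when it fixes a nonzero vector.

## 3. Retract rationality

**Theorem 3.1** (Hasegawa–Kanai–Oki). *$X$ is retract rational if and only if all Sylow subgroups of $G$ are planar.*

Suppose a Sylow subgroup $P$ is planar with image $D$. Then $d_X=d_{Y_D}$ on $P$, so $F_X$ is invertible over $P$ by Lemma 2.2. This proves "if". For the rest of the section, assume that $X$ is retract rational.

**Lemma 3.2.** *Let $U$ be a $p$-subgroup. Then $d(U)=\max_{g\in U}d(\langle g\rangle)$. Consequently:*

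(a) *$U$ has a fixed point if and only if $U\subset\Omega$. Hence planarity can be checked on elements.*

(b) *If $\Omega\cap U$ is a subgroup, then $U$ is planar of cyclic type.*

(c) *Suppose $W\trianglelefteq U$ and $\Omega\cap U$ is a union of $W$-cosets. Then the same subgroups of $U$ have fixed points on $X$ and on $X^W$, and $X^W$ is a retract rational $U/W$-set.*

*Proof.* The augmentation sequence defines a class of order $d(U)$ in $H^1(U,I_X)$. By (1), this group embeds in $H^2(U,F_X)$. Both statements are compatible with restriction.

The group $H^2(U,F_X)$ is detected on cyclic subgroups. Indeed, this holds for $H^2(U,\mathbb Z[U/V])=\operatorname{Hom}(V,\mathbb Q/\mathbb Z)$, and $F_X$ is invertible. This gives the formula and (a).

In (b), the subgroup $\Omega\cap U$ is normal of index $d(U)$, and the formula gives an element of that order in the quotient. Part (c) follows from (a) and Lemmas 2.1 and 2.2. ∎

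**Lemma 3.3.** *Let $U$ be a minimal $p$-subgroup such that $\Omega\cap U$ is not a subgroup, and let $W=\Phi(U)$ be its Frattini subgroup. Then $U/W\cong C_p^2$, and $\Omega\cap U$ is the union of at least two, but not all, of the maximal subgroups of $U$.*

*Proof.* Choose $x,y\in\Omega\cap U$ with $xy\notin\Omega$. Then $U=\langle x,y\rangle$. Since $\Omega$ is closed under powers, $U$ is not cyclic.

For each proper normal subgroup $V$ of $U$, the set $\Omega\cap V$ is a normal subgroup of $U$. Taking $V=\langle x\rangle W$ shows that $[x,y]\in\Omega$. Thus $\Omega\cap W$ contains $x^p$, $y^p$ and $[x,y]$, and so equals $W$. For each maximal subgroup $V$, it follows that $\Omega\cap V$ is $W$ or $V$. ∎

### Odd $p$

By Lemmas 3.2 and 3.3, it suffices to exclude the following situation: $G=\langle a,b\rangle\cong C_p^2$ has no fixed point, while $a,b\in\Omega$.

Over $\mathbb Z_p$, a summand of a permutation lattice for a $p$-group is a permutation lattice. Write $F_X\otimes\mathbb Z_p=\mathbb Z_p^e\oplus F'$, where $F'$ is a sum of lattices $\mathbb Z_p[G/V]$ with $V\ne G$.

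Let $\zeta\in H^2(G,F_X\otimes\mathbb Z_p)$ be the class of $0\to F_X\to E\to\mathbb Z[X]\to\mathbb Z\to0$. It vanishes on $\langle a\rangle$ and on $\langle b\rangle$. These two subgroups detect $H^2(G,\mathbb Z_p)$, so $\zeta\in H^2(G,F')$.

Let $\kappa=\mathbb F_{p^2}$, and choose $\alpha\in\kappa\setminus\mathbb F_p$. Put $t=(a-1)+\alpha(b-1)$ and $\Lambda=\kappa[t]\subset\kappa[G]$, so that $t^p=0$. If $|V|=p$, then $t$ generates the maximal ideal of $\kappa[G/V]$. Hence $\kappa[G/V]$ is $\Lambda$-free for every $V\ne G$.

Let bars denote tensoring with $\kappa$. Since $\Lambda$ is self-injective, $\zeta$ maps to zero in
$$\operatorname{Ext}^2_\Lambda(\kappa,\overline F_X)\cong\operatorname{Ext}^1_\Lambda(\overline I_X,\overline F_X).$$
The isomorphism holds because $\kappa[X]$ is $\Lambda$-free. Therefore $\overline I_X$ is a $\Lambda$-summand of $\overline E$.

The Jordan blocks of $t$ on $\overline E$ have size $1$ or $p$. But $\overline I_X$ is the kernel of a surjection from a free module onto $\kappa$, so it has a block of size $p-1$. This is a contradiction.

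### The prime $2$

Let $G=P$ be a $2$-group of least order that is not planar for some retract rational $X$. All proper subgroups of $P$ are planar. By Lemma 3.2, $\Omega$ is not a subgroup, and $\Omega z\neq\Omega$ for every central involution $z$.

*A supply of characters.* The lattices $\mathbb Z_2[P/V]$, with $V$ taken up to conjugacy, are indecomposable and pairwise nonisomorphic. So $\chi(M_X)\otimes\mathbb Z_2$ is a well-defined virtual $P$-set $\beta$. By (4) and (5), the number of $U$-fixed points of $\beta$ is $0$ if $U$ has cyclic type, and $2$ if $U$ has dihedral type.

Let $W\trianglelefteq P$ have cyclic type, with $P/W$ noncyclic. The virtual $P/W$-set $1-\beta^W$ has character
$$\psi_W(g)=\begin{cases}-1&\text{if }\langle g\rangle W\text{ has dihedral type},\\ \phantom{-}1&\text{otherwise}.\end{cases}$$
This virtual character has norm $1$ and degree $1$. Hence $\psi_W$ is a homomorphism.

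For a central involution $z$ with $P/\langle z\rangle$ noncyclic, write $\psi_z=\psi_{\langle z\rangle}$. An abelian group of dihedral type has image a four-group with exactly two reflections. Therefore:
$$\text{if }z\in\Omega,\text{ then }\psi_z(g)=-1\iff\text{exactly one of }g,\ gz\text{ lies in }\Omega. \tag{6}$$
In particular, $\psi_z\ne1$ when $z\in\Omega$.

*Step 1: $P/\langle z\rangle$ is noncyclic for every central involution $z$.* Otherwise $P\cong C_{2^m}\times C_2$. If $m=1$, then $\Omega$ is a union of two subgroups of order $2$, and $P$ is planar.

Let $m\ge2$. Let $V$ be the four-subgroup and $w$ the involution that is a square. Every $g\notin V$ has $w$ as a power, so $\psi_w(g)=1$. These elements generate $P$, so $\psi_w=1$. Thus $\Omega\cap V$ is a subgroup, and hence $\Omega\not\subset V$. Then $w\in\Omega$, which contradicts $\psi_w=1$.

*Step 2: some central involution lies in $\Omega$.* Otherwise $Z(P)$ is cyclic by Lemma 3.2(b). Let $z$ be its involution. In any planar subgroup containing $z$ we have $\rho(z)=-1$, and so $\psi_z=\det\rho$ there.

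Lemma 3.3 provides a subgroup $U$ of dihedral type, necessarily proper. The subgroup $U\langle z\rangle$ is also proper, since otherwise $P=U\times\langle z\rangle$ would have noncyclic centre. Hence $\psi_z\ne1$.

The kernel $J$ of $\psi_z$ has cyclic type. Put $J_0=\Omega\cap J$. Every $g\notin J$ acts as a reflection in $\langle g,z\rangle$, so $g\in\Omega$ and $g^2\in J_0$. Thus $P/J_0$ is dihedral with rotation subgroup $J/J_0$, and $\Omega=J_0\cup(P\setminus J)$. So $P$ is planar, a contradiction.

*Step 3.* Let $z\in\Omega$ be a central involution, and put $J=\ker\psi_z$. Let $U\ne J$ be a maximal subgroup containing $z$; there are at least two of these. By (6), $U$ has dihedral type and $\rho(z)$ is a reflection. As $z$ is central, $\rho(U)$ is a four-group, and
$$W:=J\cap U=\rho^{-1}\langle\rho(z)\rangle\subset\Omega.$$
The group $\ker\rho=\{x\in U:x(\Omega\cap U)=\Omega\cap U\}$ is normal in $P$.

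Suppose $\ker\rho\ne1$. Then it contains a central involution $z'$ of $P$, and (6) gives $\ker\psi_{z'}=U$. For each $g\notin W$, either $\psi_z(g)=-1$ or $\psi_{z'}(g)=-1$. Since $z,z'\in W$, the group $\langle g\rangle W$ has dihedral type. So $\psi_W$ equals $-1$ on all three nontrivial elements of $P/W$, which is impossible.

Therefore $U$ is a four-group and $|P|=8$. Write $\Omega\cap U=\{1,z,x\}$. This set is stable under conjugation, so $x$ is central. The other choice of $U$ similarly gives a central involution $y$. Thus $P=\langle x,y,z\rangle\cong C_2^3$ and $\Omega\setminus J=\{x,y\}$.

By Lemma 3.2, $\Omega$ contains a subgroup of order $4$, which must be $J$ or $\langle x,y\rangle$. In either case $xy\in\Omega$, and then $xyz\in\Omega$ by (6). So $\Omega=J\cup\langle x,y\rangle$, and $P$ is planar. This contradiction proves Theorem 3.1. ∎

## 4. Groups with a normal $p$-subgroup without fixed points

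In §§4–6, $X$ is retract rational. Fix a prime $p$, and let $\mathcal C$ be the set of $p$-subgroups of $G$ that have no fixed point.

For $U$ of cyclic type, put $\overline U=U/(\Omega\cap U)$. The image of $x\in U$ in $\overline U$ has order $d(\langle x\rangle)$. For $R\in\mathcal C$ of cyclic type, let
$$\omega_R\colon N_G(R)\to\mathbb F_p^\times$$
be the action on the subgroup of order $p$ of $\overline R$.

Suppose $p$ is odd and $P=P_p\in\mathcal C$. Then $N_G(P)$ acts on $\overline P$ through the $p'$-group $N_G(P)/P$, hence through the Teichmüller lift of $\omega_P$. So $p$ is obstructed exactly when $\omega_P^2\ne1$.

**Proposition 4.1.** *Suppose $p$ is not obstructed, and $L\le G$ has a normal subgroup $R\in\mathcal C$. Then there is a homomorphism $\rho\colon L\to O(2)$ such that a $p$-subgroup of $L$ has a fixed point exactly when it fixes a nonzero vector. The image of $\rho$ is a $p$-group, or $p$ is odd and the image is dihedral of order $2p^e$.*

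*Proof.* Let $S\supset R$ be a Sylow $p$-subgroup of $L$. By conjugation, it suffices to obtain the fixed point property for subgroups of $S$.

*Step 1: $S$ has cyclic type and $\omega_R$ is trivial on $L$.* Let $\tau\colon L\to\overline S$ be the transfer of the map $S\to\overline S$.

For $x\in\Omega\cap S$, the element $\tau(x)$ is a product of images of conjugates of powers of $x$. These conjugates lie in $\Omega\cap S$, so $\tau(x)=1$. If $x\in R$ has image $\bar x$ of order $p$, then
$$\tau(x)=\prod_{g\in L/S}\overline{g^{-1}xg}=\bar x^{[L:S]}\ne1.$$
So $\tau$ induces an automorphism of the cyclic group $\overline S$. Its kernel $N$ therefore satisfies $L=NS$ and $N\cap S=\Omega\cap S$. An embedding of $L/N$ in $SO(2)$ gives $\rho$.

By naturality of transfer, any element of $G$ that normalizes both $L$ and $S$ also normalizes $N$.

*Step 2: $p$ is odd.* We first show that $\omega_R^2=1$ for all $R\in\mathcal C$, by downward induction on $|R|$. For Sylow subgroups of $G$ this is the hypothesis.

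Otherwise let $R'>R$ be a Sylow $p$-subgroup of $N_G(R)$. It lies in $\ker\omega_R$. By the Frattini argument, every value of $\omega_R$ is attained on $N_G(R)\cap N_G(R')$. On this group $\omega_R=\omega_{R'}$, because $\overline R$ is a nontrivial subgroup of $\overline{R'}$. This completes the induction.

Now $L^+=L\cap\ker\omega_R$ has index at most $2$ in $L$. Apply Step 1 to $L^+$. The resulting kernel $N$ is normal in $L=L^+N_L(S)$. If $L\ne L^+$, then $L/L^+$ acts nontrivially on the cyclic $p$-group $L^+/N$, hence by inversion. So $L/N$ is cyclic of order $|\overline S|$ or dihedral of order $2|\overline S|$. Embed it in $O(2)$.

*Step 3: $p=2$.* By Step 1 we may assume that $S$ has dihedral type, given by $\sigma\colon S\to O(2)$. The set $R\setminus\Omega$ is nonempty, and its elements act as nontrivial rotations. Hence $x\in S$ acts as a reflection if and only if
$$x\in\Omega\quad\text{and}\quad x(R\setminus\Omega)\subset\Omega.$$
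This condition is invariant under conjugation in $L$. So the transfer of $\det\sigma$ to $L$ restricts on $S$ to $(\det\sigma)^{[L:S]}=\det\sigma$.

Let $L^+$ be the kernel of this transfer. Its Sylow $2$-subgroup $S\cap L^+$ has cyclic type, and $R\cap L^+\in\mathcal C$. Step 1 gives a subgroup $N\trianglelefteq L^+$ normalized by $S$, with $L=NS$ and $N\cap S=\ker\sigma$. So $\sigma$ extends to $L$. ∎

## 5. Unobstructed primes contribute nothing

Let $\Delta$ be the order complex of the poset $\mathcal C$, and let $M=M_{X,p}$. The following argument adapts [We].

**Lemma 5.1.** *In $K_0(G)$ we have*
$$\chi(M)=\sum_{\sigma}(-1)^{\dim\sigma}\operatorname{Ind}_{G_\sigma}^G\chi(\operatorname{Res}_{G_\sigma}M),$$
*where $\sigma$ runs over representatives of the $G$-orbits of simplices of $\Delta$.*

*Proof.* Let $C_*$ be the augmented chain complex of $\Delta$, with $C_{-1}=\mathbb Z$. Orienting simplices by inclusion makes it a complex of permutation lattices.

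Since $h_A(-\otimes C_i)\cong h_{A\otimes C_i}$, the functor $M(-\otimes C_i)$ has a finite projective resolution. Its Euler characteristic is $\chi(M)\otimes C_i$. It therefore suffices to show that the complex $M(\mathbb Z[G/U]\otimes C_*)$ is exact for every $U\le G$.

If $S$ is a Sylow $p$-subgroup of $U$, then multiplication by $[U:S]$ on $\mathbb Z[G/U]$ factors through $\mathbb Z[G/S]$. As $M$ is $p$-primary, the complex for $U$ is a direct summand of the complex for $S$. So we may assume that $U$ is a $p$-group.

The complex is $(\operatorname{Res}_UM)(C_*)$, and $\operatorname{Res}_UM$ vanishes on $\mathbb Z[U/V]$ unless $V\in\mathcal C$. If $U\notin\mathcal C$, the complex is zero. Otherwise it is unchanged when $\Delta$ is replaced by
$$\Delta'=\bigcup_{V\le U,\ V\in\mathcal C}\Delta^V.$$

For $V\in\mathcal C$, the complex $\Delta^V$ is contractible by Quillen's contraction $R\le RV\ge V$. For $W\le U$, the complex $(\Delta')^W$ is the union of the complexes $\Delta^{\langle V,W\rangle}$. Every intersection of these has the form $\Delta^{V'}$ with $V'\in\mathcal C$. Hence $(\Delta')^W$ is contractible.

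By the equivariant Whitehead theorem, $\Delta'$ is $U$-equivariantly contractible. Its augmented chain complex is therefore contractible over $\mathbb Z[U]$, and remains exact under any additive functor. ∎

**Proposition 5.2.** *If $p$ is not obstructed, then $\chi(M_{X,p})=0$ in $\overline K_0(G)$.*

*Proof.* Each stabilizer $L=G_\sigma$ contains the smallest member of the chain $\sigma$ as a normal subgroup. Let $\rho$ be given by Proposition 4.1, and regard $Y=Y_{\rho(L)}$ as an $L$-set.

The $L$-orbits on $Y$ have $p$-power size, so all values of $d_Y$ are powers of $p$. The same $p$-subgroups of $L$ have fixed points on $X$ and on $Y$. Hence $\operatorname{Res}_LM_{X,p}=M_Y$.

By (4) or (5), $\chi(M_Y)$ is an integral combination of permutation lattices. Induction preserves permutation lattices, so Lemma 5.1 finishes the proof. ∎

## 6. Obstructed primes: proof of Theorems B and C

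If $(p,Q)\in\Sigma(X)$, then $M_{X,p}$ depends only on $(p,Q)$. Denote its Euler characteristic in $\overline K_0(G)$ by $c(p,Q)$.

**Proposition 6.1.** *As $(p,Q)$ ranges over all pairs arising from retract rational $G$-sets, the classes $c(p,Q)$ are linearly independent over $\mathbb Z$.*

*Proof.* Fix an odd prime $p$ and put $P=P_p$. Let $R\le P$ be normal in $N_G(P)$, and let $s\in N_G(P)$ be a $p'$-element. For a lattice $A$, form the Brauer quotient [Br]
$$A(R)=A^R\Big/\Big(pA^R+\sum_{V<R}\operatorname{tr}_V^RA^V\Big).$$
Let $\varphi$ be its Brauer character as an $\langle s\rangle$-module, with values in $\overline{\mathbb Q}_p$. Put
$$\gamma_{R,s}(A)=\varphi(s^{-1})-\varphi(s).$$
This is additive in $A$. It depends only on $A\otimes\mathbb Z_p$ as a lattice for $U=R\langle s\rangle$. Since $\mathbb Z[Y](R)=\mathbb F_p[Y^R]$, it vanishes on permutation lattices, and so is defined on $\overline K_0(G)$.

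Let $\theta_Q\colon N_G(P)\to\mu_{p-1}\subset\mathbb Z_p^\times$ describe the action on $P/Q$. We claim that
$$\gamma_{R,s}\big(c(\ell,Q)\big)=\begin{cases}\theta_Q(s)-\theta_Q(s)^{-1}&\text{if }\ell=p\text{ and }R\not\le Q,\\0&\text{otherwise.}\end{cases} \tag{7}$$
In the second case $\mathbb Z_p\otimes\operatorname{Res}_UM_{X,\ell}=0$, which proves the claim.

In the first case, let $C=R/(R\cap Q)$, a nontrivial cyclic group. Let $U$ act on $C$, with $R$ acting by translation and $s$ by conjugation. The same $p$-subgroups of $U$ have fixed points on $X$ and on $C$, so $\operatorname{Res}_UM_{X,p}=M_C$.

Let $u$ generate $C$, and let $\pi\in\mathbb Z_p[C]$ be the projection of $u-1$ to the $\theta_Q(s)$-eigenspace of $s$. Then $\pi\equiv u-1$ modulo the square of the augmentation ideal, so $\pi$ generates that ideal. Multiplication by $\pi$ gives an exact sequence of $\mathbb Z_p[U]$-lattices
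$$0\to\mathbb Z_p(\theta_Q)\to\mathbb Z_p[C]\otimes\mathbb Z_p(\theta_Q)\to\mathbb Z_p[C]\to\mathbb Z_p\to0.$$
All terms are summands of permutation lattices, because $\mathbb Z_p(\theta_Q)$ is a summand of $\mathbb Z_p[U/R]$. As in (2), the sequence gives a projective resolution of $\mathbb Z_p\otimes M_C$. The two middle terms have zero Brauer quotient at $R$. The alternating sum of the Brauer characters is thus $1-\theta_Q$, which proves (7).

Now suppose $\sum a_{\ell,Q}\,c(\ell,Q)=0$ with some $a_{p,Q}\ne0$. Choose such a $Q$ maximal under inclusion. Choose a $p'$-element $s\in N_G(P)$ with $\theta_Q(s)^2\ne1$. Applying $\gamma_{P,s}-\gamma_{Q,s}$ to the relation gives
$$a_{p,Q}\big(\theta_Q(s)-\theta_Q(s)^{-1}\big)=0,$$
a contradiction. ∎

**Proof of Theorems B and C.** For retract rational $X$, equation (3) and Proposition 5.2 give
$$[F_X]=-\sum_{(p,Q)\in\Sigma(X)}c(p,Q)\quad\text{in }\overline K_0(G).$$
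Theorem C follows from Proposition 6.1. In particular, a retract rational $X$ is stably rational exactly when $\Sigma(X)$ is empty. Together with Theorem 3.1, this is Theorem B. ∎

## 7. Field extensions and the Hoshi–Yamasaki conjecture

From now on $X=G/H$ is transitive, of size $n$.

**Lemma 7.1.** *If $X$ is retract rational, then all Sylow subgroups of $G$ have cyclic type.*

*Proof.* Suppose a Sylow $2$-subgroup $P$ has dihedral type, with image generated by reflections $a,b$ and of order $2m$. Put $A=\rho^{-1}\langle a\rangle$ and $B=\rho^{-1}\langle b\rangle$. These represent the two $P$-classes of subgroups that are maximal among those with a fixed point. Each has index $2$ in its normalizer in $P$.

We have $m=d(P)=n_2$. So $A$ and $B$ are Sylow $2$-subgroups of point stabilizers, and are therefore conjugate in $G$. Write $|X^A|=|X^B|=2t$. Then $P$ has exactly $t$ orbits isomorphic to $P/A$ and $t$ orbits isomorphic to $P/B$. All other orbits have size divisible by $2m$. Hence $2m\mid n$, a contradiction. ∎

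Theorem B now takes a simple form. For each $p$, choose a Sylow $p$-subgroup $P$ of $G$ such that $Q=P\cap H$ is Sylow in $H$. Then $T_{G/H}$ is stably rational if and only if, for every $p$:

* $Q$ is strongly closed in $P$, that is, $P\cap gQg^{-1}\le Q$ for all $g\in G$;
* $P/Q$ is cyclic;
* $N_G(P)$ acts on $P/Q$ through $\{\pm1\}$.

**Proof of Corollary D.** Let $G=\mathrm{SL}_2(q)$ with $q=2^f\ge4$. Its nontrivial Sylow subgroups of odd order are cyclic, with dihedral normalizers. So they are planar and give no obstruction. If $n$ is odd, a Sylow $2$-subgroup $P$ has a fixed point, and Theorem B gives stable rationality.

Suppose $n$ is even and $X$ is retract rational. By Lemma 7.1, $\Omega\cap P$ is a proper subgroup of $P\cong C_2^f$ with cyclic quotient. All involutions of $G$ are conjugate, so $\Omega\cap P=1$. This contradicts $f\ge2$. ∎

**Remark 7.2.** Let $B$ be a Borel subgroup of $G=\mathrm{SL}_2(q)$. Let $D_\pm$ be dihedral subgroups of order $2(q\pm1)$, and let $C\le D_+$ be cyclic of order $q+1$. The conjecture in [HY3] also asks that the flasque class be represented by lattices $F_1,F_2$ satisfying, up to a common permutation summand,
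$$\mathbb Z\oplus F_1\cong\mathbb Z[G/C]\oplus\mathbb Z[G/B]^2,\qquad \mathbb Z[G/D_+]\oplus F_2\cong\mathbb Z[G/C]\oplus\mathbb Z[G/D_-].$$
Since that class is zero, only the existence of the two complements is at issue. The first exists because $[G:C]$ and $[G:B]$ are coprime.

For the second, let $U\le G$ with $U/O_2(U)$ cyclic. Then
$$|(G/D_-)^U|-|(G/D_+)^U|=|(G/B)^U|-1.$$
Indeed, both sides equal $q$ for $U=1$. Otherwise they equal $1$, $-1$ or $0$ according as $|U|$ divides $q-1$, divides $q+1$, or is even.

By Conlon's theorem [CR, §81B], these fixed point numbers determine a permutation $\mathbb Z_2[G]$-lattice. As $\mathbb Z_2$ is a summand of $\mathbb Z_2[G/B]$, it follows that $\mathbb Z_2[G/D_+]$ is a summand of $\mathbb Z_2[G/D_-]$. So some endomorphism of $\mathbb Z[G/D_+]$ congruent to $1$ modulo $2$ factors through $\mathbb Z[G/D_-]$. Multiplication by $2$ factors through $\mathbb Z[G/C]$. Hence the identity factors through their direct sum, as required.

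## 8. Proof of Theorem A

The three listed types of extension are stably rational, by Theorem B and Corollary D. Consider a product of $G$-sets of pairwise coprime sizes. A $p$-subgroup has a fixed point on every factor of size prime to $p$. So the condition of Theorem B at $p$ only involves the factor of size divisible by $p$, if there is one. This proves "if"; the product step also follows from [FHY].

For the converse, assume that the transitive $G$-set $X$ is stably rational.

**Lemma 8.1.**

(a) *If a $p$-subgroup $R$ has no fixed point, then $N_G(R)$ has a normal subgroup $N$ with solvable quotient and $p\nmid d(N)$.*

(b) *If a $p$-element $g$ is conjugate to $g^i$, then $i\equiv\pm1\pmod{d(\langle g\rangle)}$. For each $p$, some $p$-element $g$ has $d(\langle g\rangle)=n_p$.*

(c) *If $N\trianglelefteq G$ and $Y$ is an $N$-orbit, then $d_Y=d_X$ on subgroups of $N$. In particular, $Y$ is a stably rational $N$-set.*

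*Proof.* For (a), apply Proposition 4.1 to $N_G(R)$ and take $N=\ker\rho$.

For (b), we may assume $g\notin\Omega$. Apply Proposition 4.1 to $N_G(\langle g\rangle)$. Then $\rho(g)$ is a rotation of order $d(\langle g\rangle)$, and its only conjugates in $O(2)$ are $\rho(g)^{\pm1}$. The second claim is Lemma 3.2.

For (c), let $S$ be a Sylow $p$-subgroup of $N$. All $N$-orbits have the same size, so $|Y|_p=d_X(S)=[S:\Omega\cap S]$. Thus $S$ has an orbit of this size in $Y$, and its stabilizer must be $\Omega\cap S$. So the same subgroups of $S$ have fixed points on $X$ and on $Y$. Now use Lemmas 2.1 and 2.2. ∎

### Simple groups

We use the classification of finite simple groups, standard facts on groups of Lie type [GLS], and the following theorem of Flores and Foote [FF].

*Let $r$ be an odd prime. Suppose a Sylow $r$-subgroup of a simple group $G$ has a proper nontrivial strongly closed subgroup. Then the Sylow subgroup is abelian, or $G$ is of Lie type of BN-rank one in characteristic $r$, or $r=3$ and $G=G_2(q)$ with $3\nmid q$, or $G$ is sporadic.*

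**Proposition 8.2.** *If $G$ is nonabelian simple and $n>1$, then $n$ is odd and $G\cong\mathrm{SL}_2(2^f)$ for some $f\ge2$.*

*Proof.* Suppose $n$ is even, and let $P$ be a Sylow $2$-subgroup. The character of order $2$ of $\overline P$ takes the value $-1$ exactly at those $x\in P$ with $d(\langle x\rangle)=n_2$. It is therefore invariant under conjugation in $G$. Its transfer is then a nontrivial homomorphism $G\to\{\pm1\}$, which is impossible. So $n$ is odd.

*Alternating groups.* Since $A_5\cong\mathrm{SL}_2(4)$, let $G=A_m$ with $m\ge6$. An element $g$ of odd order is conjugate to $g^2$ in $S_m$, hence to $g^4$ in $A_m$. By Lemma 8.1(b), $n\mid15$, so $n=15$.

If $m\le8$, take $P=\langle(123),(456)\rangle$. Then $\Omega\cap P$ has order $3$. But each subgroup of order $3$ in $P$ is conjugate in $G$ to a different one, a contradiction.

If $m\ge9$, a subgroup of index $15$ is a point stabilizer in $A_{15}$ [DM, Theorem 5.2A]. A Sylow $5$-subgroup is then generated by elements of $\Omega$ but has no fixed point. So it does not have cyclic type, a contradiction.

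*Sporadic groups and the Tits group.* The Atlas [At] shows the following for each of these groups.

* For $p\ge7$, every nontrivial $p$-element has order $p$ and is conjugate to at least three of its powers.
* There is no element of order $81$ or $125$.
* No proper subgroup has index dividing $675$.

By Lemma 8.1(b), the first two facts give $n\mid 27\cdot25=675$. This contradicts the third.

Every remaining simple group has the form $G=\mathbf G^F/Z(\mathbf G^F)$, with $\mathbf G$ simple and simply connected in some characteristic $r$. Here we use $\mathrm{Sp}_4(2)'\cong A_6$, $G_2(2)'\cong\mathrm{PSU}_3(3)$ and ${}^2G_2(3)'\cong\mathrm{SL}_2(8)$.

*Lie type, $r\mid n$.* Then $r$ is odd. Let $P$ be a Sylow $r$-subgroup. The subgroup $Q=\Omega\cap P$ is proper and strongly closed, and $P/Q$ is cyclic.

If the BN-rank is at least $2$, then $P$ is nonabelian, and the Flores–Foote theorem gives $Q=1$. This is a contradiction.

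In rank one, $G$ is $\mathrm{PSL}_2(q)$, $\mathrm{PSU}_3(q)$ or ${}^2G_2(q)$. In each case $N_G(P)$ acts irreducibly on $P/\Phi(P)$ over $\mathbb F_r$. Hence $Q\le\Phi(P)$, so $P$ is cyclic and $G=\mathrm{PSL}_2(r)$. The normalizer induces a group of order $(r-1)/2$ on $P$. Since $r$ is not obstructed, $r=5$ and $G\cong\mathrm{SL}_2(4)$.

*Lie type, $r\nmid n$.* Some power of $F$ acts on a maximal torus of $\mathbf G$ by $t\mapsto t^{q_0}$, with $q_0$ as in the table below. So every semisimple $g\in\mathbf G^F$ is conjugate to $g^{q_0}$ in $\mathbf G$. Centralizers of semisimple elements are connected, so by the Lang–Steinberg theorem they are conjugate in $\mathbf G^F$. Lemma 8.1(b) now gives $n\mid q_0^2-1$.

The group $H$ contains a Sylow $r$-subgroup. By Tits's lemma it lies in a proper parabolic subgroup. The index of this parabolic divides $n$, and is at least the order of its unipotent radical. Except for $\mathrm{PSL}_2(q)$ and $\mathrm{PSU}_3(q)$, that order is bounded as follows.

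| Type | $q_0$ | Order of the unipotent radical |
|---|---|---|
| untwisted, ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)$ | $q$ | at least $q^2$ |
| ${}^2A_m(q)$, ${}^2D_m(q)$, ${}^2E_6(q)$ | $q^2$ | at least $q^4$ |
| ${}^3D_4(q)$ | $q^3$ | at least $q^9$ |

Each bound contradicts $n<q_0^2$. For $\mathrm{PSU}_3(q)$ the parabolic has index $q^3+1$, which does not divide $q^4-1$. For $\mathrm{PSL}_2(q)$ the index $q+1$ must be odd, so $q$ is even. ∎

### General groups

Let $p\mid n$, and let $P$ be a Sylow $p$-subgroup. A normal subgroup $B$ satisfies $p\nmid d(B)$ exactly when $P\cap B$ lies in the subgroup $\Omega\cap P$. So there is a largest such normal subgroup, which we call $B_p$.

**Lemma 8.3.** *Suppose $p\mid n$ and $B_p=1$. Then one of the following holds.*

1. *$X$ maps onto a $G$-set of size $n_p$ on which $G$ acts as a regular cyclic group, or, for odd $p$, as a dihedral group of order $2n_p$.*
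2. *$G\cong\mathrm{SL}_2(2^f)$ with $f\ge2$, and $n$ is odd.*

*Proof.* Let $A$ be a minimal normal subgroup. Then $p\mid d(A)$.

Suppose $A$ is abelian. Then it is a $p$-group without fixed points, so Proposition 4.1 applies with $L=G$. By Lemma 7.1, $\rho(P)$ is a rotation group of order $n_p$, and a Sylow $p$-subgroup of $H$ lies in $\ker\rho$. So $\rho(H)$ lies in a $p'$-subgroup of $\rho(G)$ of index $n_p$. This gives (1).

Otherwise $A$ is a product of conjugate nonabelian simple groups. Since $\Omega\cap P$ is a subgroup, $p\mid d(S)$ for some simple factor $S$, and hence for every factor. Apply Lemma 8.1(c) twice, and then Proposition 8.2. This shows that $S\cong\mathrm{SL}_2(q)$ with $q=2^f$, and that its orbits have odd size $d(S)>1$. Its point stabilizers lie in Borel subgroups, so $q+1$ divides $d(S)$.

Let $x$ be a $p$-element of $C_G(S)$. If $x\notin\Omega$, apply Lemma 8.1(a) to $\langle x\rangle$. The perfect group $S$ lies in the resulting subgroup $N$, which contradicts $p\mid d(S)$. So $p\nmid d(C_G(S))$, by Lemma 3.2.

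It follows that $S$ is the only simple factor of $A$. Then $C_G(S)$ is normal in $G$, and $C_G(S)\le B_p=1$. Thus $G=S\langle\phi\rangle$, where $\phi$ is the field automorphism $t\mapsto t^{2^j}$ for some $j\mid f$.

Let $\ell$ be a prime dividing $q+1$, and let $g$ generate a Sylow $\ell$-subgroup of $S$. Then $d(\langle g\rangle)=(q+1)_\ell$. Comparing eigenvalues shows that $\phi(g)$ is conjugate to $g^{2^j}$. Applying Lemma 8.1(b) for all such $\ell$ gives
$$2^f+1\mid2^{2j}-1.$$
Hence $2j>f$, so $j=f$ and $G=S$. This gives (2). ∎

**End of the proof of Theorem A.** Let $p\mid n$. By Lemma 2.1, $B_p\backslash X$ is a stably rational $G/B_p$-set. Its size has $p$-part $n_p$. By maximality of $B_p$, it satisfies the hypothesis of Lemma 8.3.

In case (1) of that lemma, let $Y_p$ be the resulting quotient of size $n_p$. In case (2), put $Y_p=B_p\backslash X$.

Suppose case (2) holds at $p$, and let $\ell$ be a prime dividing $|Y_p|$. We claim that $B_\ell=B_p$, and hence $Y_\ell=Y_p$.

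Let $R$ be a Sylow $\ell$-subgroup of $B_p$, and suppose it has no fixed point. By the Frattini argument, $N_G(R)$ maps onto the nonabelian simple group $G/B_p$. So does the subgroup $N$ of Lemma 8.1(a), because $N_G(R)/N$ is solvable. Then $N$ is transitive on $Y_p$, which contradicts $\ell\nmid d(N)$.

Thus $R$ has a fixed point, and $B_p\le B_\ell\ne G$. Simplicity of $G/B_p$ proves the claim.

The distinct sets $Y_p$ therefore have pairwise coprime sizes, and the product of these sizes is $n$. By coprimality, $G$ is transitive on their product. The natural map from $X$ to this product is thus a bijection. Products of $G$-sets correspond to tensor products of étale algebras, so this is the required decomposition of $K$. ∎

## References

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[Be] E. Beneish, Induction theorems on the stable rationality of the center of the ring of generic matrices, *Trans. Amer. Math. Soc.* 350 (1998).

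[Br] M. Broué, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, *Proc. Amer. Math. Soc.* 93 (1985).

[CR] C. W. Curtis, I. Reiner, *Methods of Representation Theory II*, Wiley, 1987.

[CTS] J.-L. Colliot-Thélène, J.-J. Sansuc, La R-équivalence sur les tores, *Ann. Sci. École Norm. Sup.* 10 (1977).

[DM] J. D. Dixon, B. Mortimer, *Permutation Groups*, Springer, 1996.

[EM] S. Endo, T. Miyata, On a classification of the function fields of algebraic tori, *Nagoya Math. J.* 56 (1975).

[En] S. Endo, The rationality problem for norm one tori, *Nagoya Math. J.* 202 (2011).

[FF] R. J. Flores, R. M. Foote, Strongly closed subgroups of finite groups, *Adv. Math.* 222 (2009).

[FHY] M. Florence, A. Hoshi, A. Yamasaki, Rationality problem for norm one tori of tensor products of étale algebras and Hasse norm principle, arXiv:2605.17427.

[GLS] D. Gorenstein, R. Lyons, R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, AMS, 1998.

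[HHY] S. Hasegawa, A. Hoshi, A. Yamasaki, Rationality problem for norm one tori in small dimensions, *Math. Comp.* 89 (2020).

[HKO1] S. Hasegawa, K. Kanai, Y. Oki, The rationality problem for multinorm one tori, arXiv:2504.04078.

[HKO2] S. Hasegawa, K. Kanai, Y. Oki, The rationality problem for multinorm one tori, II, arXiv:2604.02848.

[HY1] A. Hoshi, A. Yamasaki, Rationality problem for norm one tori, *Israel J. Math.* 241 (2021).

[HY2] A. Hoshi, A. Yamasaki, Rationality problem for norm one tori for dihedral extensions, arXiv:2302.06231.

[HY3] A. Hoshi, A. Yamasaki, Rationality problem for norm one tori for small non-Galois extensions, arXiv:2309.16187.

[Lo] M. Lorenz, *Multiplicative Invariant Theory*, Springer, 2005.

[Ok] Y. Oki, The Hasse norm principle for some extensions of degree having square-free prime factors, arXiv:2504.19453.

[Qu] D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, *Adv. Math.* 28 (1978).

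[Vo] V. E. Voskresenskiĭ, *Algebraic Groups and Their Birational Invariants*, AMS, 1998.

[We] P. J. Webb, A split exact sequence of Mackey functors, *Comment. Math. Helv.* 66 (1991).

[Yo] T. Yoshida, On $G$-functors II: Hecke operators and $G$-functors, *J. Math. Soc. Japan* 35 (1983).
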